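\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Leg}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\arraystretch}{1.3}

\title[Threefolds for symplectically rigid operators]{Calabi-Yau threefolds for all\\ symplectically rigid Calabi-Yau operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
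We determine over which curves each of the 60 symplectically rigid Calabi-Yau operators is the Picard-Fuchs operator of a family of Calabi-Yau threefolds. For 53 of them we construct a family over the thrice-punctured sphere. For the other seven we construct a family over a double cover, and prove that every realization by threefolds of geometric genus one requires this cover. The threefolds are explicit Weierstrass models with canonical singularities. This settles the odd case, for which Doran and Malmendier had realized only the exterior squares, by fourfolds. We also show that the 60 operators account for all symplectically rigid local systems of rank four with a maximally unipotent element that arise from Calabi-Yau threefolds.
\end{abstract}

\maketitle

\section{Introduction}

The periods of the mirror quintic satisfy a hypergeometric equation of order four with a point of maximally unipotent monodromy \cite{COGP}. There are fourteen hypergeometric variations of Hodge structure of this kind \cite{DMo}, and their common features led to the notion of a Calabi-Yau operator \cite{AESZ,AvS}. Hundreds of such operators are known, and they are expected to come from families of Calabi-Yau threefolds. For many of them no family has been found, and computations of Hasse-Witt invariants have prompted the question whether one always exists \cite{CEM}.

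The symplectically rigid operators are a natural test case. Bogner and Reiter \cite{BR} classified the rigid monodromy tuples in $\operatorname{Sp}(4,\CC)$, and showed that the quasi-unipotent ones occur in the cohomology of some family of varieties. The resulting list of Calabi-Yau operators has 60 entries, divided into the hypergeometric, even, extra and odd cases. Doran and Malmendier \cite[Theorem~2.1]{DM} attached a family of elliptically fibered Calabi-Yau varieties to each entry. In the first three cases these are threefolds, given by singular Weierstrass models. For the 14 operators of the odd case they are fourfolds, whose Picard-Fuchs operator is the exterior square of the given one. The last section of \cite{DM} points out that a realization by threefolds is missing.

Two earlier results bear on this problem. First, ten of the odd operators are transforms of Hadamard products of second-order operators attached to rational elliptic surfaces \cite[\S3.2]{Alm}, \cite{AvSZ}. After a base change, they therefore occur in fiber products of the kind introduced by Schoen \cite{Schoen}; see \cite{PP} for the periods of such threefolds. This does not apply to the other four operators, which include the one attached to the quintic. Second, Bogner and Reiter \cite[\S3.1]{BR} determined when the monodromy of an odd operator is integral. When it is not, the operator cannot describe the whole third cohomology of a family over the original parameter line.

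In this paper we treat all fourteen odd operators, and decide in each case exactly which base changes admit a realization.

\section{Summary of results}

By a \emph{Calabi-Yau threefold} we mean a normal projective threefold $X$ with canonical Gorenstein singularities such that $\omega_X\cong\mathcal O_X$ and $H^1(X,\mathcal O_X)=H^2(X,\mathcal O_X)=0$. Given a flat projective family of these over a curve, we resolve the total space and remove finitely many fibers. The result is a smooth projective family with $h^{3,0}=1$.

For any smooth projective family of threefolds with $h^{3,0}=1$ over a connected curve $B$, the periods of a non-zero relative three-form span a local system. Its isomorphism class does not depend on the form, and we call it the \emph{period system}. Let $t:B\to\PP^1$ be non-constant, and let $L$ be an operator with local system of solutions $\VV$. The family \emph{realizes} $L$ if, for a suitable three-form, the periods span the solution space of $t^*L$. It realizes $L$, or $\VV$, \emph{up to twist} if the period system is isomorphic to $t^*\VV\otimes\ell$ for some local system $\ell$ of rank one. In both definitions we allow $B$ to be shrunk.

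The odd operators are indexed by the pairs $(p,q)$ in Table~\ref{tab:odd}. We set
\[
 d=16\sin^2(\pi p)\sin^2(\pi q),
\]
and call an odd operator \emph{exceptional} if $d$ is not a square.

\begin{table}[ht]
\begin{tabular}{|c|c|c||c|c|c|}
\hline
\multicolumn{3}{|c||}{not exceptional}&\multicolumn{3}{c|}{exceptional}\\ \hline
name&$(p,q)$&$d$&name&$(p,q)$&$d$\\ \hline\hline
$\tilde2$&$(\frac1{10},\frac3{10})$&1&$\tilde1$&$(\frac15,\frac25)$&5\\
$\tilde3$&$(\frac12,\frac12)$&16&$\tilde5$&$(\frac13,\frac12)$&12\\
$\tilde4$&$(\frac13,\frac13)$&9&$\tilde6$&$(\frac14,\frac12)$&8\\
$\tilde9$&$(\frac1{12},\frac5{12})$&1&$\tilde7$&$(\frac18,\frac38)$&2\\
$\widetilde{10}$&$(\frac14,\frac14)$&4&$\tilde8$&$(\frac16,\frac13)$&3\\
$\widetilde{13}$&$(\frac16,\frac16)$&1&$\widetilde{11}$&$(\frac14,\frac13)$&6\\
$\widetilde{14}$&$(\frac16,\frac12)$&4&$\widetilde{12}$&$(\frac16,\frac14)$&2\\ \hline
\end{tabular}
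\medskip
\caption{The odd operators, with their names in \cite{Alm}}\label{tab:odd}
\end{table}

Let $B_0=\PP^1\setminus\{0,1,\infty\}$ with coordinate $t$, and let $B_1\to B_0$ be the unramified double cover $c^2=1-t$. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $L$ be one of the 60 symplectically rigid Calabi-Yau operators.
\begin{enumerate}
\item If $L$ is not one of the seven exceptional operators, then it is realized by a family of Calabi-Yau threefolds over $B_0$.
\item If $L$ is exceptional, then it is realized by a family of Calabi-Yau threefolds over $B_1$.
\item Let $L$ be exceptional. If a smooth projective family of threefolds with $h^{3,0}=1$ over a curve $B$ realizes $L$ up to twist, then $1-t$ is a square in $\CC(B)$.
\end{enumerate}
The threefolds in (1) and (2) are elliptically fibered with section. They are Weierstrass models $y^2=x(x-f)(x-g)$ over $\PP^1\times\PP^1$, $\PP^2$, or the Hirzebruch surface $\mathbb F_2$.
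\end{theorem}

The new content is the odd case. The other 46 operators were realized by threefolds in \cite{DM}. We include them because our method covers them with little extra work and shows that the singularities are canonical. Part~(3) makes no assumption on $h^{2,1}$ or on the canonical bundle.

The argument behind part (3) also shows that the list cannot be enlarged.

\begin{theorem}\label{thm:class}
Let $\VV$ be an irreducible, symplectically rigid local system of rank four on a Zariski open subset of $\PP^1$, with maximally unipotent monodromy at $0$. The following are equivalent.
\begin{enumerate}
\item $\VV$ is realized up to twist by a smooth projective family of threefolds with $h^{3,0}=1$ over some curve.
\item $\VV$ is realized up to twist by a family of elliptically fibered Calabi-Yau threefolds with section, over a cover of degree at most two.
\item After a M\"obius transformation and a twist by a character of order at most two, $\VV$ is the local system of one of the 60 operators.
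\end{enumerate}
\end{theorem}

Section~\ref{sec:operators} collects what we need about the operators and about period systems. Section~\ref{sec:example} explains the idea in the case of the quintic. The general construction occupies Section~\ref{sec:construction}, and the families are written down in Section~\ref{sec:families}. Theorems~\ref{thm:main} and~\ref{thm:class} are proved in Sections~\ref{sec:proof} and~\ref{sec:beyond}.

\section{Rigid operators and period systems}\label{sec:operators}

\subsection{The four cases}
We write $\theta=t\frac{d}{dt}$, denote the Hadamard product of power series by $\star$, and put
\begin{gather*}
 F_p(t)={}_2F_1(p,1-p;1;t),\qquad \Leg_p(c)=F_p\Big(\frac{1-c}2\Big),\\
 E_p(t)=\frac1{1-t}\,\Leg_p\Big(\frac{1+t}{1-t}\Big),\qquad \bar p=\frac12-p .
\end{gather*}
Let $\mathcal M=\{\frac12,\frac13,\frac14,\frac16\}$. The pairs in Table~\ref{tab:odd} are the unordered pairs of rational numbers in $(0,\frac12]$ for which $e^{\pm2\pi ip},e^{\pm2\pi iq}$ are the roots of a quartic over $\QQ$. Ten of them have both entries in $\mathcal M$.

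The 60 operators are those of \cite[Theorems~6.1--6.4]{BR}, normalized and counted as in \cite{DM}; a few entries of that list coincide. They are irreducible, their monodromy is symplectic, and it is maximally unipotent at $0$. In the first three cases we specify them by their holomorphic solutions.

In the \emph{hypergeometric case} the solution is $F_p\star F_q$, with $(p,q)$ in Table~\ref{tab:odd}.

In the \emph{even case} it is $F_p\star E_q$, with $(p,q)\in\mathcal M^2$. The exponents are $0,1,q,1-q$ at $t=1$, and $p,1-p,1+p,2-p$ at $t=\infty$.

In the \emph{extra case} it is $(1-t)^{-1/2}\star G$, where
\begin{equation}\label{eq:G}
 G(t)=\frac{1}{\sqrt{m(t)}}\;{}_3F_2\Big(\mu,\tfrac12,1-\mu;1,1;\frac{n(t)}{m(t)}\Big)
 =(1-t)^{a+b-1}\,{}_2F_1(a,b;1;t)^2 .
\end{equation}
Here $\mu\in\mathcal M$, and $m,n,a,b$ are given by a row of Table~\ref{tab:extra}; see \cite[\S8]{DM}. The last column of the table is used only in Section~\ref{sec:beyond}.

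\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
$m(t)$&$n(t)$&$(a,b)$&$\big(2\cos\pi(1-a-b),\,-2\cos\pi(a-b)\big)$\\ \hline\hline
$1-t$&$t(1-t)$&$(\frac\mu2,\frac{1-\mu}2)$&$(0,-s)$\\
$1-t$&$-t$&$(\frac\mu2,\frac{1+\mu}2)$&$(s,0)$\\
$1$&$4t(1-t)$&$(\mu,1-\mu)$&$(2,2-s^2)$\\
$1-t$&$-t^2/4$&$(\mu,\frac12)$&$(s,-s)$\\
$(1-t)^2$&$-4t$&$(\mu,\mu)$&$(s^2-2,-2)$\\ \hline
\end{tabular}
\medskip
\caption{Data for the extra case, with $s=2\sin\pi\mu$}\label{tab:extra}
\end{table}

In the \emph{odd case}, put $P=p(1-p)$ and $Q=q(1-q)$. The operator is\footnote{This is the formula of \cite[\S3.2]{Alm}. In \cite{DM} the sign of the term $p^2q^2$ is misprinted.}
\begin{equation}\label{eq:L}
\begin{split}
 L_{p,q}=\theta^4&-t\Big(2\theta^4+4\theta^3+\tfrac{9+P+Q}2\,\theta^2+\tfrac{5+P+Q}2\,\theta+\tfrac{2+P+Q-PQ}4\Big)\\
 &+t^2\prod_{\pm,\pm}\Big(\theta+1+\frac{\pm\bar p\pm\bar q}2\Big).
\end{split}
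\end{equation}
Its exterior square, twisted by $(1-t)^{3/2}$, is the equation of order five satisfied by ${}_5F_4(p,q,\frac12,1-q,1-p;1,1,1,1;t)$. The exponents at infinity show that the local monodromy $M_\infty$ of $L_{p,q}$ satisfies
\begin{equation}\label{eq:trace}
 \tr M_\infty=4\cos(\pi\bar p)\cos(\pi\bar q)=\sqrt d .
\end{equation}

\subsection{A convolution formula}
For $(c_1,c_2,k)$ close to $(1,1,0)$ and a small fixed $\delta>0$, we define
\begin{equation}\label{eq:I}
\begin{split}
 I_{p,q}(c_1,c_2,k)&=\frac1{2\pi i}\oint_{|w|=\delta}\Leg_p(c_1+w)\,\Leg_q\Big(c_2+\frac kw\Big)\frac{dw}w\\
 &=\sum_{n\ge0}\Leg_p^{(n)}(c_1)\,\Leg_q^{(n)}(c_2)\,\frac{k^n}{n!^2}.
\end{split}
\end{equation}
Note that $I_{p,q}(c,c,k)=I_{q,p}(c,c,k)$. Three of the four cases are specializations of this integral. Part (3) of the next lemma is a form of the known relation between odd operators and Hadamard products \cite{Alm,AvSZ}. We prove it because the exact normalization matters.

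\begin{lemma}\label{lem:I}
The following hold near $t=0$.
\begin{enumerate}
\item $I_{p,q}(1,1,4t)=F_p\star F_q$.
\item $I_{p,q}(1-2t,1,-4t)=F_p\star E_q$.
\item If $c=\sqrt{1-t}$, then $c^{-1}I_{p,q}(c,c,-t)$ is annihilated by $L_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the series in \eqref{eq:I}. For (2), substitute $w=-2(x-t)$ in $\frac1{2\pi i}\oint F_p(x)E_q(t/x)\,dx/x$.

For (3), put $c=\frac{1+z}{1-z}$ and $\kappa=\frac z{(1-z)^2}$, so that $t=-4\kappa$. The substitution $c+w=\frac{1+x}{1-x}$ gives $c-\frac tw=\frac{x+z}{x-z}$ and $\frac{dw}w=\frac{(1-z)\,dx}{(1-x)(x-z)}$. Hence
\[
 Y:=I_{p,q}(c,c,-t)=(1-z)\sum_{n\ge0}a_nb_nz^n,
\]
where $a_n$ and $b_n$ are the coefficients of $E_p$ and $E_q$. Put $a'_n=n^2(a_n-a_{n-1})$ and $b'_n=n^2(b_n-b_{n-1})$. Legendre's equation says that $a'_{n+1}=a'_n-Pa_n$ and $b'_{n+1}=b'_n-Qb_n$. We introduce
\begin{gather*}
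 m_n=n^2(a_nb_n-a_{n-1}b_{n-1}),\qquad w_n=a'_nb_n-a_nb'_n,\\
 h_n=n^2(a_n-a_{n-1})(b_n-b_{n-1}).
\end{gather*}
These satisfy $n^2h_n=a'_nb'_n$, $a'_nb_n+a_nb'_n=m_n+h_n$, and
\[
 a'_{n+1}b_n+a_nb'_{n+1}=m_{n+1}-h_{n+1},\qquad a'_{n+1}b_n-a_nb'_{n+1}=w_{n+1}.
\]
It follows that
\begin{align*}
 w_{n+1}-w_n&=(Q-P)\,a_nb_n,\\
 m_{n+1}-m_n&=h_{n+1}+h_n-(P+Q)\,a_nb_n,\\
 (n+1)^2h_{n+1}-n^2h_n&=-\tfrac{P+Q}2(m_n+h_n)-\tfrac{Q-P}2\,w_n+PQ\,a_nb_n .
\end{align*}
Let $H=\sum h_nz^n$ and $D=(z\frac d{dz})^2+(P+Q)\kappa$, and note that $\sum m_nz^n=(z\frac d{dz})^2Y$. Multiplying the three relations by $z^{n+1}$ and summing, we obtain in turn
\[
 \sum w_nz^n=(Q-P)\kappa Y,\qquad DY=cH,\qquad DH=PQ\,\kappa\,cY .
\]
Since $z\frac d{dz}=c\,\theta$, we have
\begin{align*}
 D&=\theta^2-t\Big(\theta\big(\theta+\tfrac12\big)+\tfrac{P+Q}4\Big),\\
 D':=c^{-1}Dc&=\theta^2-t\Big(\big(\theta+\tfrac12\big)(\theta+1)+\tfrac{P+Q}4\Big).
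\end{align*}
Thus $Y/c$ is annihilated by $DD'+\frac14PQ\,t(1-t)$, which expands to \eqref{eq:L}.
\end{proof}

\subsection{Period systems}
In this subsection, $\VV$ is an irreducible, self-dual local system of rank four on a Zariski open subset $U\subset\PP^1$, with maximally unipotent monodromy at $0$. We regard it as a representation of $\Gamma=\pi_1(U)$. If $t:B\to U$ is non-constant, then the image of $\pi_1(B)$ has finite index in $\Gamma$.

\begin{lemma}\label{lem:group}
Let $\Gamma'\subset\Gamma$ have finite index. Then $\VV|_{\Gamma'}$ is irreducible. If $\VV|_{\Gamma'}\cong\VV|_{\Gamma'}\otimes\psi$ for a character $\psi$ of $\Gamma'$, then $\psi=1$.
\end{lemma}

\begin{proof}
For the first claim we may take $\Gamma'$ normal. The restriction is then semisimple, and it contains a unipotent element with a single Jordan block. For the second claim, taking determinants gives $\psi^4=1$. The isomorphism commutes with the finite-index subgroup $\ker\psi$, so it is a scalar.
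\end{proof}

It turns out that a single period suffices to identify the Picard-Fuchs operator.

\begin{lemma}\label{lem:oneperiod}
Let $\pi:\mathcal X\to B$ be a smooth projective family of threefolds with $h^{3,0}=1$. Its period system is dual to an irreducible summand of $\HH=R^3\pi_*\CC$. If $L$ is one of the 60 operators and one non-zero period is annihilated by $t^*L$, then the family realizes $L$.
\end{lemma}

\begin{proof}
By \cite[Proposition~1.13]{Del}, there is a decomposition $\HH=\bigoplus\WW_j\otimes A_j$ of complex variations of Hodge structure, with $\WW_j$ irreducible and $A_j$ constant. As $h^{3,0}=1$, the three-form lies in a single irreducible summand $\WW$. Taking periods maps $\WW^\vee$ onto the period system, and this map is injective by irreducibility. In particular, the analytic continuations of any non-zero period span all periods. Under the last hypothesis, the periods therefore form a non-zero subsystem of the solutions of $t^*L$. By Lemma~\ref{lem:group} they are all the solutions.
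\end{proof}

The condition $h^{3,0}=1$ also restricts the field of definition.

\begin{proposition}\label{prop:rational}
Suppose that a smooth projective family of threefolds with $h^{3,0}=1$ over $B$ realizes $\VV$ up to twist. Then the local monodromies of $\VV$ are quasi-unipotent. For every $\sigma\in\operatorname{Aut}(\CC)$ there is a unique character $\psi_\sigma$ of $\Gamma$ with $\VV^\sigma\cong\VV\otimes\psi_\sigma$. It satisfies $\psi_\sigma^2=1$, and it is trivial on $\pi_1(B)$ and on a loop around $0$.
\end{proposition}

\begin{proof}
The local system $\HH$ is semisimple and self-dual. By Lemma~\ref{lem:oneperiod}, it has an irreducible summand $\WW\cong t^*\VV\otimes\ell$. Choose a point of the compactification of $B$ over $t=0$, and let $N$ be the logarithm of the unipotent part of the local monodromy of $\HH$ there. Then $N^3\neq0$ on $\WW$. In the limit mixed Hodge structure \cite{Schmid}, the rank of $N^3$ is the dimension of the graded piece of weight six. That piece has type $(3,3)$, so $\rk N^3\le h^{3,0}=1$.

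Hence $\WW$ is the only irreducible subsystem of $\HH$ on which $N^3\ne0$. Since $\HH$ is self-dual and defined over $\QQ$, we conclude that $\WW^\vee\cong\WW$ and $\WW^\sigma\cong\WW$ for all $\sigma$. The first isomorphism and Lemma~\ref{lem:group} give $\ell^2=1$. Quasi-unipotence now follows from the monodromy theorem, and the second isomorphism gives $t^*\VV^\sigma\cong t^*\VV$.

Let $\Gamma''\subset\Gamma$ be a normal subgroup of finite index contained in the image of $\pi_1(B)$. The space $\operatorname{Hom}_{\Gamma''}(\VV,\VV^\sigma)$ is a line, and $\Gamma$ acts on it by the required character $\psi_\sigma$. Uniqueness, triviality on $\pi_1(B)$ and, by self-duality, the relation $\psi_\sigma^2=1$ all follow from Lemma~\ref{lem:group}. Finally, both $\VV$ and $\VV^\sigma$ are unipotent at $0$.
\end{proof}

\section{A first example from the quintic}\label{sec:example}

Let $T_N$ be the Chebyshev polynomial, so that $T_N(\cos\alpha)=\cos N\alpha$. Consider the curves of genus two
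\[
 y^2=(1-\xi)\big(T_5(\xi)-c\big).
\]
Hyperelliptic curves of this type were studied by Tautz, Top and Verberkmoes \cite{TTV} for their real multiplication. With $\xi=\cos(\alpha/5)$, a basis of holomorphic forms is
\[
 \frac{\cos(3\alpha/10)\,d\alpha}{\sqrt{\cos\alpha-c}},\qquad \frac{\cos(\alpha/10)\,d\alpha}{\sqrt{\cos\alpha-c}} .
\]
Their periods over the cycle vanishing at $\alpha=0$, $c=1$ are constant multiples of $\Leg_{1/5}(c)$ and $\Leg_{2/5}(c)$. So $I_{1/5,2/5}$ is a period of a fiber product of two such pencils over the $w$-line. That threefold carries four independent holomorphic three-forms, one for each pair of one-forms, and is not Calabi-Yau.

If $c_1=c_2=c$, however, the map $w\mapsto k/w$ lifts to an involution exchanging the factors, and only one combination of the four forms is antisymmetric in the two curves. The symmetric functions $\xi+\eta$ and $\xi\eta$ of the two abscissae are coordinates on $\PP^2$. We are led to the Weierstrass model
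\[
 y^2=x\,(x-kR)\,\Big(x-R\,\big(T_5(\xi)-c\big)\big(T_5(\eta)-c\big)\Big),\qquad R=(1-\xi)(1-\eta).
\]
The last root is a sextic on $\PP^2$, as the Calabi-Yau condition requires. We will see that $(c,k)=(1,4t)$ gives the operator of the mirror quintic, and that $(c,k)=(\sqrt{1-t},-t)$ gives the odd operator $\tilde1$.

\section{The Chebyshev construction}\label{sec:construction}

\subsection{Weierstrass models}
Let $S$ be a smooth projective rational surface with a chart $\CC^2\subset S$, and let $ds=ds_1\wedge ds_2$ be the coordinate two-form. We call a polynomial $f$ on the chart \emph{admissible} if $f\,ds^{-2}$ extends to a regular section of $\omega_S^{-2}$. On $\PP^1\times\PP^1$ this means bidegree at most $(4,4)$, and on $\PP^2$ it means degree at most six. On $\mathbb F_2$, with fiber coordinate $s_1$, it means that only monomials $s_1^js_2^l$ with $2j+l\le8$ occur.

Admissible polynomials $f,g$ with $fg(f-g)\ne0$ define a projective Weierstrass model $X\to S$ with fundamental line bundle $\omega_S^{-1}$, together with a three-form:
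\begin{equation}\label{eq:W}
 y^2=x(x-f)(x-g),\qquad \Omega=ds\wedge\frac{dx}y .
\end{equation}
The following standard criterion spares us an explicit resolution.

\begin{lemma}\label{lem:L2}
If $\Omega$ is square integrable on the smooth locus of $X$, then $X$ is a Calabi-Yau threefold.
\end{lemma}

\begin{proof}
The variety $X$ is a hypersurface in a $\PP^2$-bundle over $S$. Its singular points are singular points of fibers, so they form a set of dimension at most one. Thus $X$ is normal and Gorenstein, and $\Omega$ generates $\omega_X$ by adjunction. The direct images of $\mathcal O_X$ on $S$ are $\mathcal O_S$ and $\omega_S$. As $S$ is rational, the Leray spectral sequence gives $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. A square integrable meromorphic three-form on a resolution has no poles, so the singularities are canonical.
\end{proof}

We need two facts about integrals in one variable. The first is the Mehler-Dirichlet formula \cite[\S15.231]{WW}, written as a loop integral. For small $\epsilon>0$, for $|c-1|\ll\epsilon^2$, and for a suitable branch of the root,
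\begin{equation}\label{eq:Mehler}
 \oint_{|\alpha|=\epsilon}\frac{e^{\pm i\bar p\alpha}\,d\alpha}{\sqrt{\cos\alpha-c}}=2\sqrt2\,\pi\,\Leg_p(c).
\end{equation}
The second is an estimate. We write $d^2\alpha$ for Lebesgue measure and set
\[
 h(c)=(1+|c|)^{-1/6}\Big(1+\log^+\frac1{|1-c^2|}\Big).
\]

\begin{lemma}\label{lem:estimate}
For every $M>0$ there is a constant $K$ such that
\[
 \int_{|\operatorname{Re}\alpha|\le M}\frac{e^{\frac56|\operatorname{Im}\alpha|}}{|\cos\alpha-c|}\,d^2\alpha\le K\,h(c)\qquad\text{for all } c\ne\pm1 .
\]
\end{lemma}

\begin{proof}
The map $u=\cos\alpha$ has bounded degree on the strip, and $e^{|\operatorname{Im}\alpha|}\le1+2|u|$. So it suffices to bound
\[
 \int_\CC\frac{(1+|u|)^{5/6}\,d^2u}{|1-u^2|\,|u-c|}.
\]
This integral converges, is locally bounded for $c\ne\pm1$, and grows logarithmically as $c\to\pm1$. For large $c$, the region $|u|\le|c|/2$ contributes $O(|c|^{-1}|c|^{5/6})$. The substitution $u=cu'$ gives the same bound on the complement.
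\end{proof}

\subsection{Chebyshev surfaces}
We now isolate the features of the example in Section~\ref{sec:example}.

\begin{definition}\label{def:Cheb}
A Chebyshev surface of type $(p,q)$ is a surface $S$ as above, with polynomials $R,e_1,e_2$ and a surjective holomorphic map $\gamma:\CC^2\to\CC^2\subset S$. We require that $\gamma(\alpha,\beta)$ be periodic in each variable under a multiple of $2\pi$, and that the following hold.
\begin{enumerate}
\item $e_1\circ\gamma=\cos\alpha+\cos\beta$ and $e_2\circ\gamma=\cos\alpha\cos\beta$.
\item $R$, $Re_1$ and $Re_2$ are admissible.
\item $R\circ\gamma=\rho^2$, where $\rho\neq0$ is a constant times a product of sines of real affine-linear functions.
\item $\gamma^*ds=\rho\,\Psi\,d\alpha\wedge d\beta$, where $\Psi$ is a non-zero linear combination of the functions $e^{i(\pm\bar p\alpha\pm\bar q\beta)}$ and $e^{i(\pm\bar q\alpha\pm\bar p\beta)}$.
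\end{enumerate}
The surface is split if $\Psi$ is a combination of the functions $e^{i(\pm\bar p\alpha\pm\bar q\beta)}$ alone, and there are polynomials $u,v$ with $u\circ\gamma=\cos\alpha$ and $v\circ\gamma=\cos\beta$ such that $Ru$ and $Rv$ are admissible.
\end{definition}

\begin{proposition}\label{prop:surfaces}
For each pair $(p,q)$ in Table~\ref{tab:odd} there is a Chebyshev surface of type $(p,q)$, which is split if $p,q\in\mathcal M$. If $d$ is a square, then the surface has an involution $\tau$ with
\[
 \tau^*R=R,\qquad\tau^*e_1=-e_1,\qquad\tau^*e_2=e_2,\qquad\tau^*ds=\pm ds .
\]
\end{proposition}

\begin{proof}
We use three constructions.

\emph{Products.} To $p\in\mathcal M$ we attach an integer $N_p$ and a polynomial $r_p$ as follows. The substitution $\xi=\cos(\alpha/N_p)$ turns $d\xi/\sqrt{r_p(\xi)}$ into a constant multiple of $\phi_p(\alpha)\,d\alpha$.
\begin{equation}\label{eq:rp}
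\begin{array}{|c||c|c|c|c|}
\hline
p&\frac12&\frac13&\frac14&\frac16\\ \hline
N_p&1&3&2&3\\
r_p(\xi)&1-\xi^2&1-\xi&1-\xi&1\\
\phi_p(\alpha)&1&\cos\frac\alpha6&\cos\frac\alpha4&\sin\frac\alpha3\\ \hline
\end{array}
\end{equation}
In each column, $\phi_p$ is a combination of $e^{\pm i\bar p\alpha}$. For $p,q\in\mathcal M$ take $S=\PP^1\times\PP^1$ with coordinates $(\xi,\eta)$, and
\begin{gather*}
 R=r_p(\xi)\,r_q(\eta),\qquad u=T_{N_p}(\xi),\qquad v=-T_{N_q}(\eta),\\
 e_1=u+v,\qquad e_2=uv,\qquad \gamma=\Big(\cos\frac\alpha{N_p},\ \cos\frac{\beta+\pi}{N_q}\Big).
\end{gather*}
Admissibility holds because $N_p+\deg r_p\le4$, and $\Psi$ is a multiple of $\phi_p(\alpha)\phi_q(\beta+\pi)$. For $p=q$ let $\tau(\xi,\eta)=(\eta,\xi)$. For $(p,q)=(\frac16,\frac12)$ let $\tau(\xi,\eta)=(-\xi,-\eta)$.

\emph{Symmetric squares.} For three further pairs we choose $N$ and $r$ as follows. After the substitution $\xi=\cos(\alpha/N)$, the forms $d\xi/\sqrt r$ and $\xi\,d\xi/\sqrt r$ have the same span as $\phi\,d\alpha$ and $\hat\phi\,d\alpha$.
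\[
\begin{array}{|c||c|c|c|c|}
\hline
(p,q)&N&r(\xi)&\phi(\alpha)&\hat\phi(\alpha)\\ \hline
(\frac15,\frac25)&5&1-\xi&\cos\frac{3\alpha}{10}&\cos\frac\alpha{10}\\
(\frac18,\frac38)&4&1-\xi&\cos\frac{3\alpha}8&\cos\frac\alpha8\\
(\frac1{10},\frac3{10})&5&1&\sin\frac{2\alpha}5&\sin\frac\alpha5\\ \hline
\end{array}
\]
Take $S=\PP^2$ with $s_1=\xi+\eta$ and $s_2=\xi\eta$. Define $\gamma$ by $\xi=\cos(\alpha/N)$ and $\eta=\cos(\beta/N)$, and put
\[
 R=r(\xi)\,r(\eta),\qquad e_1=T_N(\xi)+T_N(\eta),\qquad e_2=T_N(\xi)\,T_N(\eta).
\]
A symmetric polynomial of degree at most six in $\xi$ has total degree at most six in $s_1,s_2$, which gives admissibility. Since $ds=(\xi-\eta)\,d\xi\wedge d\eta$, the function $\Psi$ is a non-zero multiple of $\phi(\alpha)\hat\phi(\beta)-\hat\phi(\alpha)\phi(\beta)$. For $(\frac1{10},\frac3{10})$ let $\tau(s_1,s_2)=(-s_1,s_2)$.

\emph{The pair $(\frac1{12},\frac5{12})$.} Take $S=\mathbb F_2$ with $(s_1,s_2)=(\xi,\eta)$, and
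\begin{gather*}
 R=1-\xi,\qquad e_1=2\xi\,T_3(\eta),\qquad e_2=\xi^2+T_3(\eta)^2-1,\\
 \gamma=\Big(\cos\frac{\alpha+\beta}2,\ \cos\frac{\alpha-\beta}6\Big).
\end{gather*}
Condition (1) follows from the addition formulas. Every monomial $\xi^j\eta^l$ in $R$, $Re_1$ and $Re_2$ has $2j+l\le8$. The function $\Psi$ is a multiple of $\cos\frac{\alpha+\beta}4\,\sin\frac{\alpha-\beta}6$, whose frequencies are $\pm(\frac5{12},\frac1{12})$ and $\pm(\frac1{12},\frac5{12})$. Let $\tau(\xi,\eta)=(\xi,-\eta)$.

In all three constructions, condition (3) follows from $1-\cos2x=2\sin^2x$ and $1-\cos^2x=\sin^2x$. The involutions listed cover the seven pairs for which $d$ is a square.
\end{proof}

\subsection{The threefolds and their periods}
Fix one of these surfaces and parameters $c_1,c_2,k$ with $k\ne0$. If the surface is split, put $\Delta=(u-c_1)(v-c_2)$. Otherwise we require $c_1=c_2=c$, and put $\Delta=e_2-ce_1+c^2$. Let $X(c_1,c_2,k)$ be the Weierstrass model
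\begin{equation}\label{eq:X}
 y^2=x\,(x-kR)\,(x-R\Delta).
\end{equation}

\begin{proposition}\label{prop:X}
For all such parameters, $X(c_1,c_2,k)$ is a Calabi-Yau threefold. For $(c_1,c_2,k)$ close to $(1,1,0)$ there is a continuously varying three-cycle $\Sigma$ in its smooth locus with
\[
 \int_\Sigma\Omega=C\cdot I_{p,q}(c_1,c_2,k),
\]
where $C\ne0$ does not depend on the parameters.
\end{proposition}

\begin{proof}
Consider the space of points $(\alpha,\beta,w,y_1,y_2)$ with $w\ne0$ and
\[
 y_1^2=\cos\alpha-c_1-w,\qquad y_2^2=\cos\beta-c_2-\frac kw .
\]
Since $\Delta\circ\gamma=(\cos\alpha-c_1)(\cos\beta-c_2)$, the formulas
\[
 s=\gamma(\alpha,\beta),\qquad x=\rho^2(\cos\beta-c_2)\,w,\qquad y=i\rho^3(\cos\beta-c_2)\,w\,y_1y_2
\]
map this space holomorphically to \eqref{eq:X}. The pullback of $\Omega$ is
\begin{equation}\label{eq:pullback}
 -i\,\Psi(\alpha,\beta)\;\frac{d\alpha}{y_1}\wedge\frac{d\beta}{y_2}\wedge\frac{dw}w .
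\end{equation}

By periodicity, a region in which $\operatorname{Re}\alpha$ and $\operatorname{Re}\beta$ are bounded already covers $X$ up to a set of measure zero. As $0\le\bar p,\bar q\le\frac5{12}$, the function $|\Psi|^2$ is at most a constant times $e^{\frac56(|\operatorname{Im}\alpha|+|\operatorname{Im}\beta|)}$. By Lemma~\ref{lem:estimate}, the squared $L^2$-norm of $\Omega$ is therefore at most a constant times
\[
 \int_\CC h(c_1+w)\;h\Big(c_2+\frac kw\Big)\,\frac{d^2w}{|w|^2}.
\]
The integrand has only logarithmic singularities on $\CC^*$. It is $O(|w|^{-13/6}\log|w|)$ at infinity and $O(|w|^{-11/6}\log\frac1{|w|})$ at zero. So the integral converges, and Lemma~\ref{lem:L2} applies.

The frequencies of $\Psi$ lie in $(-\frac12,\frac12)^2$, so distinct frequencies define distinct characters of $(2\pi\ZZ)^2$. Hence $\Psi(\alpha_0,\beta_0)\ne0$ at some point of this lattice. Consider the torus
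\[
 |\alpha-\alpha_0|=\epsilon_1,\qquad|\beta-\beta_0|=\epsilon_2,\qquad|w|=\delta .
\]
The zero set of $\rho$ is a locally finite union of lines. The torus avoids it if $\epsilon_1,\epsilon_2$ are small and have general ratio. Take $\delta\ll\epsilon_1^2$, and then $(c_1,c_2,k)$ close to $(1,1,0)$. On the torus, $y_1$ and $y_2$ have single-valued branches without zeros, and $\cos\beta\ne c_2$. Its image $\Sigma$ lies in $\{y\ne0\}$, and so in the smooth locus.

Now expand $\Psi$ in exponentials and apply \eqref{eq:Mehler} to \eqref{eq:pullback}, in $\alpha$ and in $\beta$. Up to a common non-zero factor, each term contributes its value at $(\alpha_0,\beta_0)$ times $I_{p,q}$ or $I_{q,p}$. The second possibility is needed only if the surface is not split. In that case $c_1=c_2$, and the two integrals agree. Thus the period is a non-zero multiple of $\Psi(\alpha_0,\beta_0)\,I_{p,q}$.
\end{proof}

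\section{One-parameter families}\label{sec:families}

Cycles in the smooth locus of a fiber lift to a resolution that is an isomorphism over this locus. The integrals just computed are therefore periods to which Lemma~\ref{lem:oneperiod} applies.

\subsection{Operators in the hypergeometric and even cases}
Proposition~\ref{prop:X} and parts (1) and (2) of Lemma~\ref{lem:I} give the following at once.

\begin{corollary}\label{cor:hyp}
The families $X(1,1,4t)$ over $B_0$ realize the hypergeometric operators. For $(p,q)\in\mathcal M^2$, the families $X(1-2t,1,-4t)$ over $B_0$ realize the even operators.\qed
\end{corollary}

\subsection{Operators in the odd case}
Here the family first appears over $B_1$, and the involution $\tau$ lets it descend.

\begin{corollary}\label{cor:odd}
For every pair in Table~\ref{tab:odd}, the family
\begin{equation}\label{eq:oddfamily}
 y^2=x\,\big(x-(c^2-1)R\big)\big(x-R\,(e_2-ce_1+c^2)\big)
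\end{equation}
of Calabi-Yau threefolds over $B_1$ realizes $L_{p,q}$, with three-form $\Omega/c$. If $d$ is a square, then both the family and this form descend to $B_0$.
\end{corollary}

\begin{proof}
The family is $X(c,c,-t)$, so the first claim follows from Proposition~\ref{prop:X} and Lemma~\ref{lem:I}(3). Let $d$ be a square. The two maps
\[
 (c,s,x,y)\longmapsto(-c,\tau(s),x,\pm y)
\]
are involutions preserving \eqref{eq:oddfamily}. They extend to the projective family: one is induced by the action of $\tau$ on the powers of $\omega_S$, and the other is its composite with the elliptic involution. One of them sends $\Omega$ to $-\Omega$, and so fixes $\Omega/c$. It covers the fixed-point-free deck transformation of $B_1$. The quotient is a flat projective family over $B_0$ with the same fibers, and $\Omega/c$ descends to it with the same periods.
\end{proof}

\subsection{Operators in the extra case}
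For these operators we use the quadratic twists of \cite{DM}, applied to the curves in \eqref{eq:rp}. Fix $\mu\in\mathcal M$ and a row of Table~\ref{tab:extra}. On $\PP^1\times\PP^1$, the polynomials
\[
 f=\tfrac12R\,m(\eta)\big(1-T_{N_\mu}(\xi)\big),\qquad g=R\,n(\eta),\qquad\text{where } R=r_\mu(\xi)\,\eta\,(\eta-t),
\]
are admissible.

\begin{proposition}\label{prop:extra}
With this choice, \eqref{eq:W} is a family of Calabi-Yau threefolds over $B_0$. It realizes the extra operator with solution $(1-t)^{-1/2}\star G$.
\end{proposition}

\begin{proof}
Put $\lambda=n/m$, and substitute $\xi=\cos(\alpha/N_\mu)$ and $x=R\,m(\eta)\,w$. Then $\Omega$ becomes a constant multiple of
\[
 \frac{\phi_\mu(\alpha)\,d\alpha}{\sqrt{\cos\alpha-(1-2w)}}\wedge\frac{dw}{\sqrt{w\,(w-\lambda(\eta))}}\wedge\frac{d\eta}{\sqrt{\eta\,(\eta-t)\,m(\eta)}} .
\]
By Lemma~\ref{lem:estimate}, its squared $L^2$-norm is at most a constant times
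\[
 \int_\CC\frac{\hat h(\lambda(\eta))\,d^2\eta}{|\eta\,(\eta-t)\,m(\eta)|},\qquad\text{where }\ \hat h(\lambda)=\int_\CC\frac{h(1-2w)\,d^2w}{|w|\,|w-\lambda|}.
\]
The function $\hat h$ is locally bounded on $\CC^*$. It is $O(\log^2|\lambda|)$ at zero and $O(|\lambda|^{-1/6})$ at infinity. For $t\ne0,1$, convergence can thus fail only at a double zero of $m$, or at $\eta=\infty$ when $m$ is constant. These occur in the fifth and third rows of Table~\ref{tab:extra}. In both cases $\lambda$ has a pole at the point in question, so the integral converges. Lemma~\ref{lem:L2} applies.

Choose $\alpha_0\in2\pi\ZZ$ with $\phi_\mu(\alpha_0)\ne0$. We integrate over the torus $|\alpha-\alpha_0|=\epsilon_1$, $|w|=\epsilon_2$, $|\eta|=\epsilon_3$, where $1\gg\epsilon_1^2\gg\epsilon_2\gg\epsilon_3\gg|t|$. It maps into $\{y\ne0\}$. Up to non-zero constants, the three integrations give in turn $F_\mu(w)$, then ${}_3F_2(\mu,\frac12,1-\mu;1,1;\lambda(\eta))$, and finally $(1-t)^{-1/2}\star G$. We conclude by Lemma~\ref{lem:oneperiod}.
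\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Parts (1) and (2), and the description of the fibers, follow from Corollaries~\ref{cor:hyp} and~\ref{cor:odd} and Proposition~\ref{prop:extra}.

For part (3), let $\VV$ be the local system of an exceptional operator, and let $\chi$ be the character of $\pi_1(B_0)$ defined by $\sqrt{1-t}$. Choose $\sigma\in\operatorname{Aut}(\CC)$ with $\sigma(\sqrt d)=-\sqrt d$. We apply Proposition~\ref{prop:rational} twice.

Applied to the family \eqref{eq:oddfamily}, it shows that $\psi_\sigma$ is trivial on $\pi_1(B_1)$, so that $\psi_\sigma\in\{1,\chi\}$. By \eqref{eq:trace} we have $\VV^\sigma\not\cong\VV$. Hence $\psi_\sigma=\chi$.

Applied to the given family over $B$, it then shows that $\chi$ is trivial on $\pi_1(B)$. So the algebraic function $\sqrt{1-t}$ is single-valued on $B$, and lies in $\CC(B)$.\qed

\section{Beyond the sixty operators}\label{sec:beyond}

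We now prove Theorem~\ref{thm:class}. The implication (3)$\Rightarrow$(2) follows from Theorem~\ref{thm:main}, and (2)$\Rightarrow$(1) is clear. For (1)$\Rightarrow$(3) we combine Proposition~\ref{prop:rational} with the case division of Bogner and Reiter \cite[\S3]{BR}.

\subsection{The possible local monodromies}
Let $M_0,M_1,\dots$ be the local monodromies, with $M_0$ maximally unipotent. After a quadratic twist we may assume that none of them is scalar. Symplectic rigidity means that the dimensions of their conjugacy classes in $\operatorname{Sp}(4,\CC)$ add up to $20$. The class of $M_0$ has dimension $8$, so the remaining dimensions are $(4,4,4)$, $(4,8)$ or $(6,6)$.

Write $J_n$ for a unipotent Jordan block of size $n$. By \cite[Table~1]{BR}, the classes of dimension four are the transvections, up to sign, and the involution $(1,1,-1,-1)$. Those of dimension six are, up to sign,
\begin{align*}
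 \text{type A:}&\quad(1,1,y,y^{-1})\ \text{with } y^2\ne1,\quad\text{or}\quad(1,1,-J_2),\\
 \text{type B:}&\quad(x,x,x^{-1},x^{-1})\ \text{with } x^2\ne1,\quad\text{or}\quad(J_2,J_2).
\end{align*}
Their centralizers in $\operatorname{GL}(4,\CC)$ have dimension six and eight, respectively.

We use three standard facts about irreducible tuples of rank $n\geq2$; see \cite[\S2.1]{BR}, \cite{Katz} and \cite[\S3]{BH}.
\begin{enumerate}
\item[(a)] Scott's inequality $\sum_j\rk(M_j-1)\ge2n$ holds.
\item[(b)] For a triple, the dimensions of the centralizers in $\operatorname{GL}(n,\CC)$ add up to at most $n^2+2$. If equality holds, the Jordan forms determine the triple.
\item[(c)] If $\rk(M_1-1)=1$ in a triple, then $M_0$ and $M_\infty^{-1}$ have no common eigenvalue, and their characteristic polynomials determine the triple.
\end{enumerate}

Let $\wedge^2_0\VV$ be the summand of rank five of $\wedge^2\VV$. It is semisimple and $M_0$ acts on it by $J_5$, so it is irreducible. A transvection acts on it by $(J_2,J_2,1)$, and the involution acts by the negative of a reflection. Its traces are rational, because $\psi_\sigma^2=1$ for all $\sigma$.

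\subsection{The cases $(4,4,4)$ and $(4,8)$}
The case $(4,4,4)$ contradicts (a). If at most one of the three elements is an involution, a twist of $\VV$ has rank sum at most $7$. Otherwise a twist of $\wedge^2_0\VV$ has rank sum $8$.

In the case $(4,8)$ we place the class of dimension four at $t=1$ and the last point at $\infty$. Suppose first that, after a twist, $M_1$ is a transvection. Then every $\psi_\sigma$ is trivial at $0$ and at $1$, and hence trivial. So the characteristic polynomial of $M_\infty$ is a product of cyclotomic polynomials. By (c), $\VV$ is one of the fourteen hypergeometric systems.

Suppose next that $M_1$ is an involution. Then (c) applies to $\wedge^2_0\VV\otimes\chi$. Its eigenvalues at infinity have the form $-1,e^{\pm2\pi ip},e^{\pm2\pi iq}$, and rationality forces $(p,q)$ to be in Table~\ref{tab:odd}. So $\wedge^2_0\VV$ is the same as for $L_{p,q}$. Two lifts of a representation from $\operatorname{SO}(5,\CC)$ to $\operatorname{Sp}(4,\CC)$ differ by a character of order at most two, which settles this case.

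\subsection{The case $(6,6)$}
By (b), the two classes are not both of type B. We may therefore assume that $M_1$ is of type A, with the sign displayed above. Then $M_1^\sigma$ is never conjugate to $-M_1$, because their fixed spaces have different dimensions. So all $\psi_\sigma$ are trivial.

Suppose that $M_\infty$ is of type B. By (a), it is not unipotent. The eigenvalues of $M_\infty$ are then $e^{\pm2\pi ip}$, and the non-trivial eigenvalues of $M_1$ are $e^{\pm2\pi iq}$, with $p,q\in\mathcal M$. The even operator with these parameters has the same Jordan forms \cite[Theorem~6.4]{BR}. By (b), its local system is $\VV$.

Finally suppose that $M_\infty$ is of type A. By (a), its sign is opposite to the one displayed. We apply the middle convolution $\operatorname{MC}_{-1}$, whose properties are stated in \cite[\S\S2.2--2.3]{BR}. It is an involution, it commutes with $\operatorname{Aut}(\CC)$, and it takes $\VV$ to an irreducible orthogonal system of rank
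\[
 \rk(M_0-1)+\rk(M_1-1)+\rk(M_\infty+1)-4=3 .
\]
The new local monodromies are $-J_3$ at $0$, and $(1,-y,-y^{-1})$ or $J_3$ at $1$. Let $\chi_0$ be the character defined by $\sqrt t$. Then $\operatorname{MC}_{-1}(\VV)\otimes\chi_0$ has monodromy in $\operatorname{SO}(3,\CC)$. It is therefore $\operatorname{Sym}^2\mathbb E$, for a triple $\mathbb E=(g_0,g_1,g_\infty)$ in $\operatorname{SL}(2,\CC)$ with $g_0$ unipotent.

The irreducible triple $\mathbb E$ is determined by $x_1=\tr g_1$ and $x_\infty=\tr g_\infty$, and irreducibility means that $x_1\ne x_\infty$. Changing both signs does not change $\operatorname{Sym}^2\mathbb E$. This system is quasi-unipotent with rational traces, and $\tr(g_1g_\infty^{-1})=x_1x_\infty-2$. It follows that
\[
 x_1^2,\ x_\infty^2\in\{0,1,2,3,4\},\qquad x_1x_\infty\in\ZZ .
\]
Up to a common sign, $(x_1,x_\infty)$ is thus one of $(0,s)$, $(s,0)$, $(s,-s)$, $(2,\pm1)$, $(\pm1,2)$, with $s\in\{1,\sqrt2,\sqrt3,2\}$. Up to the same sign, each of these occurs in the last column of Table~\ref{tab:extra}, which lists the traces for $(1-t)^{(a+b-1)/2}\,{}_2F_1(a,b;1;t)$.

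So $\operatorname{Sym}^2\mathbb E$ is the local system of one of the functions $G$ in \eqref{eq:G}. Hence $\VV=\operatorname{MC}_{-1}(\operatorname{Sym}^2\mathbb E\otimes\chi_0)$ is the local system of $(1-t)^{-1/2}\star G$, which belongs to the extra case \cite[Theorem~6.3]{BR}. This completes the proof of Theorem~\ref{thm:class}.\qed

\section{Discussion and outlook}

The expectation that a Calabi-Yau operator comes from Calabi-Yau threefolds holds for all 60 operators, provided that a base change is allowed. Without that proviso it fails for exactly seven of them. The failure persists for arbitrary $h^{2,1}$, and after multiplying the solutions by any algebraic function. Proposition~\ref{prop:rational} does not use rigidity, so the same test applies to any Calabi-Yau operator whose monodromy is known.

Our threefolds are singular, as are the Weierstrass models of \cite{DM}. By Reid's theorem \cite{Reid}, each has a projective crepant partial resolution with only isolated compound Du Val points. We have not shown that the realizations can be chosen smooth and projective, or with $h^{2,1}=1$. Singular threefolds already appear in the realization of the fourteenth hypergeometric case in \cite{CDLNT}, and it would be interesting to know for which of the 60 operators they can be avoided.

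\end{document}
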